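\documentclass[aps,pre,amsmath,amssymb,twocolumn]{revtex4}

\begin{document}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cZ}{\mathcal{Z}}

\title{Entangled-state cryptographic protocol that attains one secret bit per singlet even if the hidden variables are known and the influences between the devices are arbitrary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A secret key can be generated at the optimal rate of one bit per singlet even if the eavesdropper knows all initial hidden variables, keeps a quantum probe, and supplies measuring devices that communicate with each other without limit. We prove this for general attacks and with no computational assumption, provided that the two laboratories, taken together, are isolated from the eavesdropper.
\end{abstract}

\maketitle

The predictions of quantum mechanics can be reproduced by deterministic theories with nonlocal hidden variables \cite{Bohm}, and an eavesdropper (Eve) able to read these variables would break the usual protocols \cite{BB84,E91,Valentini}. Aerts, Czachor, and Paw{\l}owski \cite{ACP} turned the nonlocality against her. In Bohm's theory Bob can reverse Alice's result by secretly reversing a strong Stern-Gerlach field, so that the initial positions no longer determine the key. They expected a similar effect in other nonlocal theories. Paw{\l}owski \cite{Paw} later proposed a protocol with partly undisclosed settings for general deterministic theories. There a monogamy postulate reduces Eve's information to the initial hidden variables, and her chance of knowing a raw bit is estimated as about $0.79$ for ideal correlations. The runs are treated as independent, and many raw bits are spent on each bit of the key.

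Device-independent security proofs \cite{BHK,VV} do not settle the matter, because they forbid signalling between the devices, and a deterministic nonlocal theory signals at the hidden level. Their extensions to cross-talk and leakage \cite{Silman,JK,Tan,ZC,SW} require the unwanted channel to be weak, noisy, or of bounded size. Unlimited communication between the devices was admitted by Metger {\it et al.\/} \cite{Metger}, and recently for conference keys by Chakraborty \cite{Chak}, at the price of assuming that the devices are computationally bounded. One has no reason to impose such a bound on an unknown hidden dynamics. In this note we allow the devices unlimited communication and unlimited computing power, and give Eve a quantum probe in addition to the hidden variables. We show that the asymptotic key rate per singlet is nevertheless the same as with trusted devices in ordinary quantum mechanics. To our knowledge no positive rate was previously known under these conditions.

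The setting is as follows. Alice and Bob have an authenticated public channel, trusted classical computers, and private random numbers, each independent of everything that precedes it. Their measuring devices and the source come from Eve. When the particles have arrived the laboratories are closed, and from then on nothing passes between Eve and the pair of laboratories, in either direction, except that she hears the public messages. Let $\lambda$ comprise all hidden variables at the moment of closing. Eve knows $\lambda$ exactly and holds a probe in a state $\rho$, which may depend on $\lambda$. Alice enters a setting $x$ and records a result $a$. {\it Afterwards\/} she generates further data $v$, and Bob's device produces a result $b$. Denote by $\sigma_{a|x}$ and $\sigma_{ab|xv}$ the corresponding states of the probe, normalized to the probabilities of the results. All we assume about these positive operators is that, for each $\lambda$,
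\begin{equation}
\sum_a\sigma_{a|x}=\rho,\qquad \sum_b\sigma_{ab|xv}=\sigma_{a|x}.
\label{model}
\end{equation}
Without a probe the $\sigma$'s are numbers, and (\ref{model}) admits {\it arbitrary\/} functions $a(\lambda,x)$ and $b(\lambda,x,v)$. This is an Eve who knows the initial hidden variables, as in \cite{ACP,Paw}, in any theory in which a recorded result does not depend on later free choices. With a probe, (\ref{model}) also holds for all quantum devices that are entangled with Eve and freely exchange quantum messages with each other.

It is instructive to see how simpler schemes fail. If all the settings are announced, Eve computes the results from $\lambda$. Reversing a field in secret is not enough either. Take a fair sign $\lambda_1$ and a uniform $\lambda_2\in[0,1]$, and let $\gamma$ be the angle between the two fields. Let Alice obtain $\lambda_1$, and let Bob obtain $-\lambda_1$ if $\lambda_2<(1+\cos\gamma)/2$ and $\lambda_1$ otherwise. The singlet statistics are reproduced, but the key of \cite{ACP} equals $\lambda_1$ whatever Bob does. Finally, suppose the key is something that can be read with certainty from Bob's particle once the discussion is over. Then Eve keeps that particle as her probe, and Alice's device tells Bob's device what to display. We therefore let Alice prepare at Bob's side a superposition of many candidate keys, and let Bob's measurement select one of them.

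Fix an integer $q\geq6$, and for $m=1,2,\dots$ put
\begin{equation}
s=2^m,\quad d=s^q,\quad N=s^{q-1},\quad K=s^{q-3}.
\end{equation}
The honest source supplies $qm$ singlets, locally equivalent to $d^{-1/2}\sum_{j=1}^d|j\rangle|j\rangle$. A Gaussian vector will always mean a vector in $\mathbb R^d$ with independent standard normal components. The protocol has four steps.

(1) Alice draws a uniformly (Haar) distributed orthonormal basis of $\mathbb R^d$ and multiplies it by the length of an independent Gaussian vector. This gives her secret setting $x=(x_1,\dots,x_d)$, in which each $x_j$ is Gaussian. She asks her device to measure in this basis, records $a\in\{1,\dots,d\}$, and puts $\psi=x_a$.

(2) She draws distinct, uniformly random indices $i_1,\dots,i_s\in\{1,\dots,N\}$, which form a secret set $S$. She then draws $y=(y_1,\dots,y_N)$ from the law of $N$ independent Gaussian vectors conditioned on
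\begin{equation}
\psi=s^{-1/2}\sum_{i\in S}y_i,
\label{shares}
\end{equation}
and publishes $y$. Thus $\psi$ is split into $s$ shares, which are hidden among decoys.

(3) Let $\Gamma$ be the matrix with columns $y_i$, and $W=\Gamma^T\Gamma$. Bob asks his device to project on the $N$ orthonormal columns of $\Gamma W^{-1/2}$ and records the number $b$ of the column. Any other response, here or in step (1), is recorded as 1.

(4) Bob regards $b$ as a string of $(q-1)m$ bits and draws a uniformly random binary linear map $f$ to strings of $(q-3)m$ bits. He publishes $f$ and the first $2m$ bits $c$ of $f(b)$. The remaining bits are his key. Alice announces acceptance if exactly one $i\in S$ has $f(i)$ beginning with $c$, and her key is then the rest of $f(i)$.

The task of Bob's device is related to the vector-in-subspace and hidden-matching problems of communication complexity \cite{Raz,BJK}, and step (4) is a form of reverse reconciliation \cite{Grosshans}. In (\ref{model}) we take $v=(y,S)$, so that Bob's device may know all of Alice's secrets. Our result is the following.

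{\it The protocol turns $qm$ singlets into $(q-5)m$ bits of key. With honest equipment it aborts with probability at most $2^{1-m}$. For any equipment obeying\/} (\ref{model}){\it, the probability that Alice accepts and the keys differ is at most $2^{-m}$, and\/}
\begin{equation}
\big\|\rho_{ZE}-u_Z\otimes\rho_E\big\|_1\leq C_q\sqrt m\;2^{-m/(8q+8)}.
\label{main}
\end{equation}
Here $\rho_{ZE}$ is the joint state of Bob's key and of all that Eve has ($\lambda$, the probe, and the messages), restricted to the event of acceptance and not renormalized. The state $u_Z$ is uniform, and $C_q$ depends only on $q$. This is the standard criterion of secrecy \cite{Renner}. All constants implied by $O(\cdot)$ below also depend only on $q$.

The first two claims are quickly verified. For $i\neq b$ the string $f(i)$ begins with $c$ with probability $s^{-2}$. Hence the events `Alice accepts' and `$b\in S$' differ with probability at most $1/s$, and when both occur the keys agree. With honest equipment $a$ is uniform and independent of $x$. Then the $y_i$ are independent Gaussian vectors, independent of $S$, and Bob's state is proportional to $\psi=\Gamma\hat e$, where $\hat e$ is the normalized indicator vector of $S$. His amplitudes are proportional to $W^{1/2}\hat e$. Writing $\langle A\rangle=\hat e^TA\hat e$, the probability of $b\in S$ is at least
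\begin{equation}
\langle W^{1/2}\rangle^2/\langle W\rangle\geq\langle W\rangle^2/\langle W^2\rangle,
\end{equation}
by H\"older's inequality. By rotation invariance the law of the right side is unchanged if $\hat e$ is replaced by $(1,0,\dots,0)$. It then becomes $|y_1|^2/(|y_1|^2+\chi^2)$, where $\chi^2=\sum_{i>1}(y_i\cdot y_1)^2/|y_1|^2$ is independent of $y_1$ and has $N-1$ degrees of freedom. This beta variable has mean $d/(d+N-1)\geq1-1/s$. The probability of aborting is thus at most $2/s$.

We turn to secrecy. The left side of (\ref{main}) is an average over $\lambda$, so we fix $\lambda$. We take the probe to be finite dimensional. No bound will depend on its dimension, and the general case follows by truncation. Inverses are taken on supports. From now on $\E$ refers to the {\it reference\/} law, in which the $y_i$ are independent Gaussian vectors, the indices are independent of them, and $\psi$ is defined by (\ref{shares}).

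A dishonest device can bias $\psi$, but only by choosing one of $d$ Gaussian vectors. To express this, average $\sigma_{a|x}$ over $x$ conditioned on $x_a=\psi$, sum over $a$, and call the result $\sigma(\psi)$. Define $\sigma_b(y,S)$ from $\sigma_{ab|xv}$ in the same way. Since step (2) uses the reference law conditioned on $\psi$, the actual joint state of $y$, $S$, $b$ and the probe has density $\sigma_b(y,S)$ with respect to the reference law. From (\ref{model}),
\begin{equation}
\sum_b\sigma_b(y,S)=\sigma(\psi)\leq d\rho,\qquad \E\,\sigma(\psi)=\rho.
\label{dens}
\end{equation}
Consider any operators $F_b=F_b(y)$ on the probe with
\begin{equation}
0\leq F_b\leq1,\qquad\sum_{b=1}^NF_b\leq K.
\label{list}
\end{equation}
For example, Eve may perform a measurement that returns a list of $K$ guesses, $F_b$ being the effect `$b$ is on the list'. The heart of the proof is the inequality
\begin{equation}
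\E\sum_{b\in S}\Tr\sigma_bF_b\leq\ve_1=O\big(m\,s^{-1/(4r)}\big),\quad r=q+1.
\label{key}
\end{equation}
The idea is that an Eve who can list the very share selected by the device can go on to list another one, and then another. Under the reference law each success costs a factor of order $1/s$, and $r$ such factors outweigh the bias $d$.

We first treat the case corresponding to a maximally mixed probe. Let $\tau$ be the trace divided by the dimension. Suppose that positive matrices $T(\psi)$ and $M_b(y,S)$ satisfy
\begin{equation}
\sum_{b\in S}M_b\leq T\leq d,\qquad\E\,\tau(T)\leq1.
\label{flat}
\end{equation}
We shall show that
\begin{equation}
P:=\E\sum_{b\in S}\tau(M_bF_b)\leq\ve_0=O\big(s^{-1/(4r)}\big).
\label{flatkey}
\end{equation}
We may assume that $s$ is large, since $P\leq1$. For a random matrix $A$, let $\|A\|$ be the operator norm and $\|A\|_2^2=\E\,\tau(A^\dagger A)$. A matrix function $G(\psi)$ can be expanded in Hermite polynomials, and $\|G\|_{>k}$ will denote the 2-norm of its part of degree above $k$. Three observations are needed.

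The first is that a few shares say little about the high-degree part of a function of $\psi$. (Harmonic analysis plays a similar role in \cite{KR}.) Let $H$ depend only on $y$ and on $j$ specified members of the sequence $i_1,\dots,i_s$, and let $\|H\|_2\leq1$. If $j$ and $k$ are bounded in terms of $q$, then
\begin{equation}
\big\|\E[H|\psi]\big\|_{>k}=O(s^{-k/2}).
\label{smooth}
\end{equation}
Indeed, let $U(\psi)$ be the part in question, and $\bar U$ its conditional expectation given $y$ and the $j$ indices. Then $\|U\|_2^2=\E\,\tau(U^\dagger H)\leq\|\bar U\|_2$. Complete the $j$ indices twice, independently, to sets $S$ and $S'$, with sums $\psi$ and $\psi'$ as in (\ref{shares}). For given $S,S'$ these Gaussian vectors have correlation $|S\cap S'|/s$. By Mehler's formula, Hermite components of degree $l$ are correlated by the $l$-th power of this number, so
\begin{align}
\|\bar U\|_2^2&=\E\,\tau\big(U(\psi)^\dagger U(\psi')\big)\nonumber\\
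&\leq s^{-k}\,\E|S\cap S'|^k\,\|U\|_2^2.
\end{align}
A union bound gives $\Pr(|S\cap S'|\geq j+l)\leq(s^2/N)^l\leq2^{-l}$. The moment is therefore $O(1)$, and (\ref{smooth}) follows.

The second is that a bounded function of nearly low degree hardly notices the replacement of a share. Let $y'$ be one more independent Gaussian vector, and for $b\in S$ put $\psi_b=\psi+(y'-y_b)/\sqrt s$. If $0\leq G\leq1$, $\|G\|_{>k}\leq\eta$, and $k=O(1)$, then for every fixed $S$ and $b\in S$
\begin{gather}
G(\psi)=G(\psi_b)+A_b+B_b,\nonumber\\
\|A_b\|=O(s^{-1/2}),\qquad\|B_b\|_2=O(\eta),
\label{stable}
\end{gather}
with Hermitian $A_b$, $B_b$, the first bound holding pointwise. To see this write $\psi_b=\psi\cos\theta+\xi\sin\theta$, where $\cos\theta=1-1/s$, so that $\theta=O(s^{-1/2})$. The vector $\xi$ is Gaussian and independent of $\psi$, and hence $\psi(\phi)=\psi\cos\phi+\xi\sin\phi$ is Gaussian for each $\phi$. For real trigonometric polynomials $h$ of degree at most $k$, Bernstein's inequality $\max|h'|\leq k\max|h|$ gives $|h(0)-h(\theta)|\leq k\theta\max|h|$. By the Hahn-Banach and Riesz theorems there is a real measure $\mu$ on the circle, of total variation at most $k\theta$, such that $h(0)-h(\theta)=\int h\,d\mu$ for all these $h$. Put $A_b=\int G(\psi(\phi))\,d\mu(\phi)$, so that $\|A_b\|\leq k\theta$. The part of $G$ of degree at most $k$ cancels, entry by entry, in $B_b=G(\psi)-G(\psi_b)-A_b$. What is left has 2-norm at most $(2+k\theta)\eta$.

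The third is that a list rarely contains many shares. Given $y$ and any of the other indices, $i_l$ is uniform over at least $N/2$ values. By (\ref{list}),
\begin{equation}
\E[F_{i_l}\,|\,y,\text{ other indices}]\leq2K/N=2/s^2.
\label{mean}
\end{equation}
Let $R=\sum_{b\in S}F_b$. Following \cite{AW}, we remove the indices one at a time by means of the Golden-Thompson inequality $\tau(e^{A+B})\leq\tau(e^Ae^B)$. Since $s^{F_b}\leq1+sF_b$, we get $\E\,\tau(s^R)\leq(1+2/s)^s\leq e^2$. Put $w=4q+2$ and $t=2w+2$, and let $\Pi$ project on the eigenvalues of $R$ not exceeding $t$. Then $\E\,\tau(1-\Pi)\leq e^2s^{-t}$. As $R\leq s$, any $\Lambda$ with $0\leq\Lambda\leq R$ satisfies
\begin{gather}
0\leq\Pi\Lambda\Pi\leq t,\nonumber\\
\|\Lambda-\Pi\Lambda\Pi\|_2\leq2s\|1-\Pi\|_2=O(s^{-w}).
\label{trunc}
\end{gather}

We now construct a sequence of ever more demanding tests on the probe. Starting from $G_0=1$, define for $0\leq j<r$
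\begin{align}
\Lambda_j&=\sum_{b\in S}F_b\,G_j(\psi_b)\,F_b,\nonumber\\
G_{j+1}(\psi)&=t^{-1}\,\E[\Pi\Lambda_j\Pi\,|\,\psi].
\label{rec}
\end{align}
With $k_0=0$ and $k_{j+1}=2(k_j+1+w)$, we claim that
\begin{gather}
0\leq G_j\leq1,\qquad\E\,\tau(G_j)\leq(2/s)^j,\nonumber\\
\eta_j:=\|G_j\|_{>k_j}=O(s^{j-w}).
\label{tests}
\end{gather}
This is clear for $j=0$. If it holds for $j$, then $0\leq\Lambda_j\leq R$, and (\ref{trunc}) gives the first property for $j+1$. The vector $\psi_{i_1}$ is Gaussian and is determined by $y$, $y'$ and $i_2,\dots,i_s$. Averaging over $i_1$ by (\ref{mean}), we find
\begin{equation}
\E\,\tau(\Lambda_j)=s\,\E\,\tau\big(F_{i_1}^2G_j(\psi_{i_1})\big)\leq(2/s)\,\E\,\tau(G_j),
\end{equation}
which gives the second. For the third, symmetry yields $\E[\Lambda_j|\psi]=s\,\E[F_{i_1}G_j(\psi_{i_1})F_{i_1}|\psi]$. Replacing $G_j$ here by its part $V$ of degree at most $k_j$ costs at most $s\eta_j$ in the 2-norm. Expand $V(\psi_{i_1})$ in Hermite polynomials of the independent vectors $y',y_{i_2},\dots,y_{i_s}$, and group the terms according to the set $J\subset\{2,\dots,s\}$ of the shares that occur in them. Since $|J|\leq k_j$, there are at most $s^{k_j}$ groups $V_J$. They are orthogonal, so $\|V_J\|_2\leq1$. After averaging over $y'$, each $F_{i_1}V_JF_{i_1}$ depends only on $y$ and at most $k_j+1$ indices, and (\ref{smooth}) applies to it. Together with (\ref{trunc}) this gives
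\begin{align}
\eta_{j+1}&\leq s\eta_j+O\big(s^{1+k_j-k_{j+1}/2}\big)+O(s^{-w})\nonumber\\
&=s\eta_j+O(s^{-w}),
\end{align}
and (\ref{tests}) is proved.

It remains to show that a large $P$ would make the probe pass these tests. Here we use the fact that Bob's device has to select a {\it single\/} share. The matrices $D_b=T^{-1/2}M_bT^{-1/2}$ obey $\sum_{b\in S}D_b\leq1$. On the space of matrices with scalar product $(X,X')=\tau(X^\dagger X')$ define
\begin{equation}
\cZ_{y,S}X=\sum_{b\in S}F_bXD_b,\qquad\cZ=\E[\cZ_{y,S}|\psi].
\end{equation}
Both maps are self-adjoint and lie between 0 and 1, because $0\leq\tau(X^\dagger F_bXD_b)\leq\tau(X^\dagger XD_b)$. Moreover $P=\E\,(T^{1/2},\cZ T^{1/2})$. For $0\leq j\leq r$ put
\begin{equation}
X_j=\cZ^{r-j}T^{1/2},\qquad\alpha_j=\E\,\tau\big(X_j^\dagger G_j(\psi)X_j\big).
\end{equation}
The $X_j$ depend only on $\psi$, and $\|X_j\|_2\leq1$. An application of $\cZ$ increases the operator norm at most $s$ times, so for $j\geq1$ we have $\|X_j\|^2\leq s^{2q}d=s^{3q}$. The averaged spectral measure of $\cZ$ in the vector $T^{1/2}$ has mass at most 1, so H\"older's inequality bounds $\alpha_0$ from below, while (\ref{flat}) and (\ref{tests}) bound $\alpha_r$ from above:
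\begin{equation}
\alpha_0\geq P^{2r},\qquad\alpha_r=\E\,\tau(TG_r)\leq2^r/s.
\label{ends}
\end{equation}
For arbitrary matrices $Y_b$ and $Y=\sum_{b\in S}Y_bD_b$ one has $\tau(Y^\dagger Y)\leq\sum_{b\in S}\tau(Y_b^\dagger Y_bD_b)$. Indeed, $Y$ is the row of blocks $Y_bD_b^{1/2}$ times the column of blocks $D_b^{1/2}$, and this column is a contraction. Write $X=X_{j+1}$, so that $X_j=\E[\cZ_{y,S}X|\psi]$. Convexity of the squared norm, followed by the last inequality with $Y_b=G_j(\psi)^{1/2}F_bX$, gives
\begin{equation}
\alpha_j\leq\E\sum_{b\in S}\tau\big(X^\dagger F_b\,G_j(\psi)\,F_bXD_b\big).
\label{step}
\end{equation}
Insert the decomposition (\ref{stable}). In the terms with $G_j(\psi_b)$ we replace $D_b$ by 1. By (\ref{trunc}) and (\ref{rec}) they contribute at most
\[
\E\,\tau(X^\dagger\Lambda_jX)\leq t\alpha_{j+1}+O(s^{3q-w}).
\]
The terms with $A_b$ contribute at most
\[
O(s^{-1/2})\,\E\sum_{b\in S}\tau(X^\dagger XD_b)=O(s^{-1/2}).
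\]
The $s$ terms with $B_b$ contribute $O(s^{1+3q}\eta_j)$, which is $O(1/s)$ because $j\leq q$. Altogether
\begin{equation}
\alpha_j\leq t\alpha_{j+1}+O(s^{-1/2}).
\end{equation}
Since $t$ and $r$ depend only on $q$, iteration and (\ref{ends}) give $P^{2r}=O(s^{-1/2})$. This is (\ref{flatkey}).

To pass to a general probe we cut the spectrum of $\rho$ into nearly flat pieces, a familiar device (cf.\ \cite{CH}). For $j\geq0$ let $Q_j$, of rank $\nu_j$, project on the eigenvalues of $\rho$ in $(2^{-j-1},2^{-j}]$. Then $\tilde\rho=\sum_j2^{-j}Q_j$ satisfies $\rho\leq\tilde\rho\leq2\rho$, so $\sum_j2^{-j}\nu_j\leq2$. Put $M_b=\tilde\rho^{-1/2}\sigma_b\tilde\rho^{-1/2}$ and $T=\tilde\rho^{-1/2}\sigma(\psi)\tilde\rho^{-1/2}$. The left side of (\ref{key}) equals
\begin{equation}
\sum_{j,k}2^{-(j+k)/2}g_{jk},\quad g_{jk}=\E\sum_{b\in S}\Tr M_bQ_jF_bQ_k.
\end{equation}
By (\ref{dens}), the compressions of $M_b$, $T$ and $F_b$ to the range of $Q_j$ obey (\ref{list}) and (\ref{flat}). Hence $g_{jj}\leq\ve_0\nu_j$. As $g$ is the Gram matrix of the families $F_b^{1/2}Q_jM_b^{1/2}$, it follows that $|g_{jk}|\leq\ve_0\sqrt{\nu_j\nu_k}$. We use this for $|j-k|\leq L$, and otherwise the crude bound $|g_{jk}|\leq sd\min(\nu_j,\nu_k)$. The sum is then at most
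\begin{equation}
2(2L+1)\ve_0+10\,sd\,2^{-L/2}.
\end{equation}
The choice $L=2(q+2)m$ proves (\ref{key}).

The last step converts (\ref{key}) into secrecy. For fixed $y$ let $\omega_b=\E[1_{b\in S}\,\sigma_b|y]$ and $p=\sum_b\Tr\omega_b$, and let $\beta$ be the maximum of $\sum_b\Tr\omega_bF_b$ under the constraints (\ref{list}). Then $\beta\leq p$, $\E\,p\leq1$, and $\E\,\beta\leq\ve_1$. The maximization is a strictly feasible semidefinite program, so by duality there are positive operators $\Xi$, $\Xi_b$ with
\begin{equation}
\omega_b\leq\Xi+\Xi_b,\qquad K\Tr\Xi+\sum_b\Tr\Xi_b=\beta.
\end{equation}
We remove the $\Xi_b$ by a smoothing of the kind used in \cite{DR}. Write $\omega_b^{1/2}=C_b+C_b'$, where
\[
C_b=\Xi(\Xi+\Xi_b)^{-1}\omega_b^{1/2},\quad C_b'=\Xi_b(\Xi+\Xi_b)^{-1}\omega_b^{1/2}.
\]
Then $\omega_b':=C_bC_b^\dagger\leq\Xi$ and $C_b'C_b'^\dagger\leq\Xi_b$. The Cauchy-Schwarz inequality gives
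\begin{equation}
\sum_b\|\omega_b-\omega_b'\|_1\leq2\sqrt{p\beta}+\beta\leq3\sqrt{p\beta},
\label{close}
\end{equation}
and in particular $\sum_b\Tr\omega_b'\leq4p$. The map $f$ is two-universal and has a range of $K$ strings $z$. For such maps the leftover hash lemma (\cite{Renner}, Theorem 5.5.1) states that the average over $f$ of
\begin{equation}
\sum_z\Big\|\sum_{b:f(b)=z}\omega_b'-K^{-1}\sum_b\omega_b'\Big\|_1
\label{hash}
\end{equation}
is at most $\big[K\Tr\Xi\,\sum_b\Tr(\Xi^{-1/2}\omega_b')^2\big]^{1/2}$. Since $\omega_b'\leq\Xi$, the last sum is at most $\sum_b\Tr\omega_b'$, and the bound does not exceed $2\sqrt{p\beta}$. By (\ref{close}), putting $\omega_b$ in place of $\omega_b'$ in (\ref{hash}) raises it to at most $8\sqrt{p\beta}$, whose average over $y$ is at most $8\sqrt{\ve_1}$. Thus, on the event $b\in S$, the whole string $f(b)$ is within $8\sqrt{\ve_1}$ of being uniform and independent of $y$, $f$ and the probe. Handing its part $c$ to Eve at most doubles the distance for the remaining part. Replacing the event $b\in S$ by acceptance adds at most $2/s$. The left side of (\ref{main}) is therefore at most $16\sqrt{\ve_1}+2/s$, which completes the proof.

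The rate $1-5/q$ is as close to 1 as we wish, and for each $q$ all the errors decrease exponentially with the number of singlets. No protocol can have a rate above 1, since even with trusted devices the distillable key is bounded by the relative entropy of entanglement \cite{HHHO}. Nor need the source be ideal. Whatever is done before Alice draws $x$ merely changes $\lambda$, $\rho$ and the initial state of the devices, so the devices may first be asked to distill singlets in public. Every state therefore yields key at a rate not smaller than its distillable entanglement \cite{BDSW}. For a pure state both bounds equal the entropy of entanglement \cite{BBPS}, which is thus the exact key rate in our setting.

It may seem paradoxical that devices able to fake any Bell violation should be good for anything, so let us end by saying where the secrecy resides. The devices are not shown to create randomness, and indeed $b$ may be a function known to Eve. Its arguments, however, include Alice's private set $S$. To be accepted, Bob's device must name an element of $S$, and the public data do not tell it how. If it relies on a hidden influence, this influence carries Alice's randomness to Bob past Eve, as in \cite{ACP}. If Eve keeps Bob's particles she too can find an element of $S$, but almost never the same one. The isolation expressed by (\ref{model}) is essential for this. We do not cover an Eve who can instruct the devices after hearing $y$, or who receives hidden signals from the closed laboratories, for instance by following the Bohmian trajectory of an entangled probe. In this respect the results of \cite{JK,Tan,ZC}, which tolerate some leakage to Eve, are complementary to ours. As usual, devices with memory must not be given a later opportunity to leak the key \cite{BCK}. Finally, the result is one of principle: Bob must store his qubits until $y$ arrives, the constant $C_q$ is large, and the measurements and the public message have size exponential in the number of singlets. Whether the same rate can be reached efficiently remains open.

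\begin{thebibliography}{99}
\bibitem{Bohm}D. Bohm, Phys. Rev. {\bf 85}, 166 (1952).
\bibitem{BB84}C. H. Bennett and G. Brassard, in {\it Proc. IEEE Int. Conf. on Computers, Systems, and Signal Processing\/} (IEEE, New York, 1984), p. 175.
\bibitem{E91}A. K. Ekert, Phys. Rev. Lett. {\bf 67}, 661 (1991).
\bibitem{Valentini}A. Valentini, Pramana J. Phys. {\bf 59}, 269 (2002).
\bibitem{ACP}D. Aerts, M. Czachor, and M. Paw{\l}owski, Phys. Rev. A {\bf 73}, 034303 (2006); quant-ph/0501003.
\bibitem{Paw}M. Paw{\l}owski, arXiv:0705.2155 (2007).
\bibitem{BHK}J. Barrett, L. Hardy, and A. Kent, Phys. Rev. Lett. {\bf 95}, 010503 (2005).
\bibitem{VV}U. Vazirani and T. Vidick, Phys. Rev. Lett. {\bf 113}, 140501 (2014).
\bibitem{Silman}J. Silman, S. Pironio, and S. Massar, Phys. Rev. Lett. {\bf 110}, 100504 (2013).
\bibitem{JK}R. Jain and S. Kundu, arXiv:2106.04299 (2021).
\bibitem{Tan}E. Y.-Z. Tan, arXiv:2302.13928 (2023).
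\bibitem{ZC}V. Zapatero and M. Curty, arXiv:2604.20573 (2026).
\bibitem{SW}K. Sengupta and L. Wooltorton, arXiv:2605.21293 (2026).
\bibitem{Metger}T. Metger, Y. Dulek, A. Coladangelo, and R. Arnon-Friedman, New J. Phys. {\bf 23}, 123021 (2021); arXiv:2010.04175.
\bibitem{Chak}S. Chakraborty, arXiv:2611.05509 (2026).
\bibitem{Raz}R. Raz, in {\it Proc. 31st ACM Symp. on Theory of Computing\/} (1999), p. 358.
\bibitem{BJK}Z. Bar-Yossef, T. S. Jayram, and I. Kerenidis, in {\it Proc. 36th ACM Symp. on Theory of Computing\/} (2004), p. 128.
\bibitem{Grosshans}F. Grosshans {\it et al.\/}, Nature {\bf 421}, 238 (2003).
\bibitem{Renner}R. Renner, {\it Security of Quantum Key Distribution\/}, Ph.D. thesis, ETH Z\"urich (2005); quant-ph/0512258.
\bibitem{KR}B. Klartag and O. Regev, in {\it Proc. 43rd ACM Symp. on Theory of Computing\/} (2011), p. 31.
\bibitem{AW}R. Ahlswede and A. Winter, IEEE Trans. Inf. Theory {\bf 48}, 569 (2002).
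\bibitem{CH}M. Coudron and A. W. Harrow, arXiv:1902.07699 (2019).
\bibitem{DR}N. Datta and R. Renner, IEEE Trans. Inf. Theory {\bf 55}, 2807 (2009).
\bibitem{HHHO}K. Horodecki, M. Horodecki, P. Horodecki, and J. Oppenheim, Phys. Rev. Lett. {\bf 94}, 160502 (2005).
\bibitem{BDSW}C. H. Bennett, D. P. DiVincenzo, J. A. Smolin, and W. K. Wootters, Phys. Rev. A {\bf 54}, 3824 (1996).
\bibitem{BBPS}C. H. Bennett, H. J. Bernstein, S. Popescu, and B. Schumacher, Phys. Rev. A {\bf 53}, 2046 (1996).
\bibitem{BCK}J. Barrett, R. Colbeck, and A. Kent, Phys. Rev. Lett. {\bf 110}, 010503 (2013).
\end{thebibliography}

\end{document}
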